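\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title[Incomplete affine systems]{Incomplete affine systems whose generator has nonzero integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A function $\psi$ on $\R^d$, an expansive matrix $a$ and a lattice $\Gamma$ determine the affine system $\{\psi(a^jx-\gamma): j\in\Z,\ \gamma\in\Gamma\}$. If $\psi\in L^1\cap L^p$ has nonzero integral, this system is known to be complete in $L^p(\R^d)$ for $p=1$, and also for $1<p<\infty$ under an additional hypothesis on $\psi$. The spanning problem asks whether that hypothesis can be dropped.

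We prove that it cannot. For every $a$ and $\Gamma$ there is a bounded, continuous, integrable $\psi$ with integral one whose affine system spans a subspace of infinite codimension in every $L^p(\R^d)$, $1<p<\infty$. The generator satisfies the Strang--Fix conditions of all orders.

We also show that the known conditions are sharp. A radially decreasing doubling majorant guarantees completeness if and only if it is integrable, and the exponent in the periodization condition of Bui and Laugesen cannot be lowered. Finally, the generators of incomplete systems are dense in $L^1\cap L^p$.
\end{abstract}

\keywords{Affine systems, completeness, periodization, Strang--Fix conditions, Rokhlin lemma}
\subjclass{Primary: 42C30, Secondary: 42C40, 41A30}

\maketitle

\section{Introduction}

Fix an expansive $d\times d$ matrix $a$ and a lattice $\Gamma\subset\R^d$. From a single function $\psi$ one obtains, by translating and then dilating, the \emph{affine system}
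\begin{equation}\label{system}
\psi_{j,k}(x)=|\det a|^{j/2}\,\psi(a^jx-k),\qquad j\in\Z,\ k\in\Gamma .
\end{equation}
The system is \emph{complete} in $L^p=L^p(\R^d)$ if its linear span is dense there.

Completeness is the weakest of the properties usually required of such a system. When $\int\psi=0$ it can be hard to decide even for one explicit generator, as Meyer's problem on the Mexican hat showed \cite{BL11}. When $\int\psi\neq0$ there is a good reason to expect it always. The dilates of $\psi$ then form a multiple of an approximate identity, and the Riemann sums for the corresponding convolutions are combinations of the functions \eqref{system}.

Many results support this expectation. The classical ones assume the conditions of Strang and Fix \cite{SF73} on the zeros of $\hat\psi$. Filippov and Oswald \cite{FO95} showed that these are unnecessary if $\psi$ decays fast enough. For $p=1$ no extra hypothesis is needed \cite{Bru06, BL05}. For $1<p<\infty$, Bui and Laugesen \cite{BL05} proved completeness whenever the periodization of $|\psi|$ is locally in $L^p$. It is also enough that the translates of $\psi$ satisfy a Bessel inequality in $L^p$: see Daubechies \cite[Proposition 5.3.2]{Dau92} for $p=2$, and Terekhin \cite{Ter09a, Ter09b}.

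This work left open the following \emph{spanning problem}: if $1<p<\infty$, is the affine system of every $\psi\in L^1\cap L^p$ with $\int\psi\neq0$ complete in $L^p$? The companion question about boundedness of the synthesis operator is posed in \cite[Section 3]{BL06}. By the theory of de Boor, DeVore and Ron \cite{BDR94}, a single scale may approximate poorly in $L^2$ when $\psi$ decays slowly. That does not decide the problem, because all the scales may be combined.

We answer the question in the negative, for every dimension, expansive matrix and lattice (Theorem~\ref{main}). A single generator works for all $1<p<\infty$. It is bounded and continuous, and its Fourier transform is smooth, equal to one near the origin and equal to zero near the other points of the dual lattice. Since we allow all scales $j\in\Z$, the small-scale systems considered in \cite{BL05} are incomplete as well.

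The construction is precise enough to locate the boundary of the positive results. Among radially decreasing doubling functions $w$, the bound $|\psi|\le w$ forces completeness exactly when $w$ is integrable (Theorem~\ref{decay}). For each $s\in[1,\infty)$ there is a generator whose periodization is in $L^s$ and whose system is complete in $L^p$ exactly when $p\le s$ (Theorem~\ref{exponent}). The generators of incomplete systems form a dense set of the first category (Theorem~\ref{dense}).

We build $\psi$ together with a function that annihilates its affine system, by successive corrections of high frequency. Schemes of this kind go back to Menshov; see \cite{LT26} for a recent use in a problem on translates. Two devices keep our corrections small. In Section~\ref{flat} we replace a function by a very flat one without changing its Fourier transform at the frequencies that matter. In Section~\ref{incomplete} we use Rokhlin's lemma to obtain one correction that acts on arbitrarily many scales, with a size independent of their number.

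\section{Notation}

Throughout, $a$ is a real matrix whose eigenvalues all have modulus greater than one, and $A$ is its transpose. We take $\Gamma=\Z^d$. The case $\Gamma=c\Z^d$ reduces to this one on replacing $\psi(x)$ by $\psi(cx)$ and $a$ by $c^{-1}ac$. The exponent conjugate to $p$ is $p'$.

We write $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$ and $\hat f(\xi)=\int f\,\overline{e_\xi}$, and $\spec f$ is the support of $\hat f$. Trigonometric polynomials may have arbitrary real frequencies. The mean value of a uniformly almost periodic function $F$ is $\MM(F)$. Recall that
\begin{equation}\label{mean}
\int\vf(x)F(Tx)\,dx\longrightarrow\MM(F)\int\vf\qquad(T\to\infty,\ \vf\in L^1).
\end{equation}

Let $\BB$ be the space of real Schwartz functions with compact spectrum, and $\BB_0$ the subspace of those whose spectrum does not contain $0$. The \emph{array} of a pair of functions is
\[
[f,\psi](j,k)=\int f\,\psi_{j,k},\qquad (j,k)\in\Z\times\Z^d .
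\]
For $f,\psi\in\BB$, Plancherel's theorem gives
\begin{equation}\label{disjoint}
[f,\psi](j,\cdot)=0\quad\text{if}\quad \spec f\cap A^j\spec\psi=\emptyset .
\end{equation}
Since $\|A^{-j}\|\to0$ as $j\to+\infty$, any two compact sets $K,K'\subset\R^d\setminus\{0\}$ satisfy
\begin{equation}\label{finite}
K\cap A^jK'=\emptyset\quad\text{for all but finitely many } j .
\end{equation}

For $1\le s\le\infty$ we put
\[
\|\psi\|_{(s)}=\Big\|\sum_{k\in\Z^d}|\psi(\cdot-k)|\Big\|_{L^s([0,1]^d)} .
\]
Then $\|\psi\|_1=\|\psi\|_{(1)}\le\|\psi\|_{(s)}\le\|\psi\|_{(\infty)}$ and $\|\psi*B\|_{(\infty)}\le\|\psi\|_{(\infty)}\|B\|_1$.

A \emph{weight} is a function $w(x)=W(|x|)$, where $W:[0,\infty)\to(0,\infty)$ is non-increasing, tends to zero, and satisfies the doubling condition $\inf_t W(2t)/W(t)>0$. We set $\|\psi\|_w=\sup|\psi|/w$. By the doubling condition there are $C,\nu>0$ such that
\begin{equation}\label{doubling}
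W(t)\le C(t'/t)^{\nu}W(t')\quad(0<t\le t'),\qquad w(x-y)\le C(1+|y|)^{\nu}w(x).
\end{equation}
In particular every Schwartz function $\vf$ has $\|\vf\|_w<\infty$ and satisfies $\|\vf*B\|_w\le C_\vf\|B\|_w$ for all $B$.

\section{Completeness under a periodization condition}

Our results will be measured against the following theorem of Bui and Laugesen \cite{BL05}. We give a short proof of the case we use.

\begin{theorem}[Bui--Laugesen]\label{positive}
Let $1\le p<\infty$. If $\|\psi\|_{(p)}<\infty$ and $\int\psi\ne0$, then $\{\psi_{j,k}:j>0,\ k\in\Z^d\}$ is complete in $L^p$.
\end{theorem}

\begin{proof}
By H\"older's inequality,
\[
\Big|\sum_kc_k\psi(x-k)\Big|^p\le\Big(\sum_k|\psi(x-k)|\Big)^{p-1}\sum_k|c_k|^p|\psi(x-k)| .
\]
Integration gives $\|\sum_kc_k\psi(\cdot-k)\|_p\le\|\psi\|_{(p)}\|c\|_{\ell^p}$. For $\vf\in C_c(\R^d)$ the functions
\[
\vf_j(x)=\sum_k\vf(a^{-j}k)\,\psi(a^jx-k),\qquad j>0,
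\]
therefore satisfy $\|\vf_j\|_p\le C_\vf\|\psi\|_{(p)}$.

We claim that $\vf_j\to(\int\psi)\vf$ weakly in $L^p$. Truncations of $\psi$ converge to $\psi$ in the norm $\|\cdot\|_{(p)}$, so we may assume that $\psi$ is bounded and compactly supported. Let $\Pi=\sum_k\psi(\cdot-k)$. Then $\vf_j-\vf\,\Pi(a^j\cdot)$ tends to zero uniformly and is supported in a fixed ball. The function $\Pi$ is bounded and periodic with mean $\int\psi$, and the cells $a^{-j}[0,1]^d$ shrink to a point. Hence $\Pi(a^j\cdot)\to\int\psi$ in the weak$^*$ topology of $L^\infty$, and the claim follows. A closed subspace is weakly closed, so the closed span contains $C_c(\R^d)$.
\end{proof}

\section{Flat modifications of a band-limited function}\label{flat}

In this section and the next, $w$ is a fixed weight with $\int w=\infty$. The divergence of this integral is used only in the first lemma.

\begin{lemma}\label{spread}
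There is a constant $C_0\ge1$, depending only on $d$, with the following property. Let $\vf\in\BB$ and $\eta>0$, and let $F\subset\R^d$ have finitely many points in each ball. Then there is $\vf'\in\BB$ such that $\spec\vf'\subset\spec\vf$, $\widehat{\vf'}=\hat\vf$ on a neighborhood of $F$, and
\[
\|\vf'\|_{(\infty)}\le C_0\|\vf\|_{(\infty)},\qquad \|\vf'\|_w<\eta .
\]
\end{lemma}

\begin{proof}
We will take $\vf'=\vf*B$ for a suitable $B\in\BB$. Points outside $\spec\vf$ then need no attention, so we may assume that $F$ is finite.

Fix $\chi\in\BB$ with $\hat\chi=1$ near $0$. For integers $i\ge0$ put
\[
\chi_i(x)=2^{-id}\chi(2^{-i}x),\qquad \gamma_i=2^{id}\big(W(2^i)-W(2^{i+1})\big)\ge0 .
\]
Since $W(2^n)=\sum_{i\ge n}2^{-id}\gamma_i$, we have $\sum_{n\ge0}2^{nd}W(2^n)\le2\sum_i\gamma_i$. The left side is infinite because $\int w=\infty$. Thus $\sum_i\gamma_i=\infty$. On the other hand,
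\begin{equation}\label{majorant}
\sum_{i\ge0}\gamma_i|\chi_i(x)|\le Cw(x).
\end{equation}
Indeed, the terms with $2^i\ge|x|$ add up to at most $\|\chi\|_\infty w(x)$, by telescoping. By \eqref{doubling}, a term with $2^i<|x|$ is at most
\[
CW(2^i)(2^i/|x|)^{\nu+1}\le C'w(x)\,2^i/|x|,
\]
and these bounds form a geometric series.

Next we choose a real trigonometric polynomial $R$ with $\MM(|R|)\le2$ whose coefficient at each point of $F$ is $1$. To obtain it, take a Bochner--Fej\'er kernel \cite[Chapter VI]{Kat04}, that is, a nonnegative trigonometric polynomial of mean one whose coefficients on $F\cup(-F)$ are as close to $1$ as we wish. Then replace those coefficients by $1$.

For all $i$ beyond some index $m$, the Fourier transform of $\chi_iR$ equals $1$ near $F$, and $\|\chi_iR\|_1\le3\|\chi\|_1$ by \eqref{mean}. Both properties pass to the convex combination
\[
B=\Big(\sum_{i=m}^n\gamma_i\Big)^{-1}\sum_{i=m}^n\gamma_i\,\chi_iR .
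\]
By \eqref{majorant}, $\|B\|_w\to0$ as $n\to\infty$. For large $n$ the function $\vf*B$ has all the required properties, with $C_0=3\|\chi\|_1$.
\end{proof}

A function whose spectrum lies in a few distant balls of fixed size sees only a very small part of $\hat\psi$, even when all scales are taken into account. Against such a function, $\psi$ may be replaced by a flat generator.

\begin{lemma}\label{high}
There is a constant $C_1$, depending only on $d$, with the following property. Let $\psi\in\BB$, let $S\subset\R^d$ be compact, let $\Lambda\subset\R^d\setminus\{0\}$ be finite, and let $T_n\to\infty$. For each $\eta>0$ there is $\psi'\in\BB$ with
\[
\|\psi'\|_{(\infty)}\le C_1\|\psi\|_{(\infty)},\qquad\|\psi'\|_w<\eta,
\]
such that, for infinitely many $n$, every $v\in\BB$ with $\spec v\subset T_n\Lambda+S$ satisfies $[v,\psi]=[v,\psi']$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{spread} to $\psi$, $\{0\}$ and $\eta/2$, and call the result $\psi_1$. The compact set $K=\spec(\psi-\psi_1)$ does not contain $0$. Choose a compact neighborhood $K'$ of $K$ that does not contain $0$, and put
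\[
K_n=K\cap\bigcup_{j\in\Z}A^{-j}(T_n\Lambda+S).
\]

For $\lambda\in\Lambda$ let $J_n(\lambda)$ be the set of $j$ such that $A^{-j}(T_n\lambda+S)$ meets $K$. The sets $T_n\lambda+S$ escape to infinity, while $\bigcup_{j\le J}A^jK$ is bounded for each $J$. Hence $\inf J_n(\lambda)\to+\infty$, and the sets $A^{-j}S$ with $j\in J_n(\lambda)$ shrink to $\{0\}$ uniformly. For large $n$ it follows that $A^{-j}T_n\lambda\in K'$ for every $j\in J_n(\lambda)$. By \eqref{finite}, the number of such $j$ is bounded independently of $n$.

So $K_n$ is covered by a bounded number of balls with centers in $K'$ and radii tending to zero. Pass to a subsequence along which the centers converge, and let $F$ be the finite set of their limits. Every neighborhood of $F$ contains $K_n$ for all large $n$ in the subsequence.

Apply Lemma~\ref{spread} to $\psi-\psi_1$, $F$ and $\eta/2$, call the result $\psi_2$, and set $\psi'=\psi_1+\psi_2$. The norm bounds hold with $C_1=C_0+C_0(1+C_0)$. The spectrum of $\psi-\psi'$ lies in $K$ and misses a neighborhood of $F$. It therefore misses $K_n$ for infinitely many $n$, and for these $n$ we get $[v,\psi-\psi']=0$ from \eqref{disjoint}.
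\end{proof}

\section{The incomplete case}\label{incomplete}

This section contains the main construction. We prepare it with three lemmas.

The first provides an orthonormal affine system, which need not be complete. We divide by the Grammian and keep the dilates of the spectrum disjoint, as in \cite[Section 5]{CM07}.

\begin{lemma}\label{ortho}
There is $\mu\in\BB_0$ such that $\{\mu_{j,k}\}$ is orthonormal in $L^2$.
\end{lemma}

\begin{proof}
Fix $\xi_0\ne0$. We have $A^j\xi_0\ne\pm\xi_0$ for $j\ne0$. By \eqref{finite} there is a closed ball $U$ about $\xi_0$, not containing $0$, such that the sets $A^j(U\cup-U)$ are pairwise disjoint. After multiplying $U$ by a large scalar, we may assume that its interior contains a closed unit cube. Let $\sigma\ge0$ be smooth, even, supported in $U\cup-U$, and positive on that cube. Define
\[
\hat\mu(\xi)=\sigma(\xi)\Big(\sum_{l\in\Z^d}\sigma(\xi+l)^2\Big)^{-1/2}.
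\]
Then $\sum_l|\hat\mu(\xi+l)|^2=1$, so the integer translates of $\mu$ are orthonormal. Different scales have disjoint spectra.
\end{proof}

Call a real array $E$ \emph{tame} if it vanishes for all but finitely many $j$ and decreases rapidly in $k$. By \eqref{disjoint} and \eqref{finite}, $[f,\theta]$ is tame whenever $f,\theta\in\BB_0$. For a tame array $E$, the function $u_E=\sum_{j,k}E(j,k)\mu_{j,k}$ belongs to $\BB_0$ and satisfies
\begin{equation}\label{synthesis}
[u_E,\mu]=E,\qquad \|u_E\|_q\le\|\mu\|_q\,|E|_q,
\end{equation}
where
\[
|E|_q=\sum_j|\det a|^{j(1/2-1/q)}\sum_k|E(j,k)| .
\]

The second lemma produces an oscillating function that is concentrated on a set of small density and is almost unchanged by many dilations.

\begin{lemma}\label{rokhlin}
Let $0<\rho\le1/2$, $J\in\N$ and $\delta>0$. There is a real trigonometric polynomial $G=\sum_{\lambda\in\Lambda}c_\lambda e_\lambda$, with $0\notin\Lambda$, such that $|G|\le2$, $\MM(|G|)\le2\rho$, and the numbers
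\[
r(j)=\rho^{-1}\MM\big(G\cdot G(a^j\cdot)\big)
\]
satisfy $|1-r(j)|\le\delta$ for $|j|\le J$.
\end{lemma}

\begin{proof}
Fix $\xi_0\ne0$, and let $\Delta$ be the additive group generated by the vectors $A^j\xi_0$, $j\in\Z$, with the discrete topology. Its dual $X$ is an infinite compact metrizable group, so the Haar probability measure $m$ on $X$ has no atoms. Let $\tau$ be the automorphism of $X$ dual to $A$. No nonzero element of $\Delta$ has a finite orbit under $A$, so $\tau$ is ergodic.

Rokhlin's lemma \cite{Hal56} gives, for every $n$, a measurable set $Y$ such that $Y,\tau Y,\dots,\tau^{n-1}Y$ are disjoint and have total measure greater than $1/2$. Shrink $Y$ so that the union $H$ of these sets has measure $\rho$. Then $m(H\triangle\tau^jH)\le2|j|\rho/n$. The function $Q_0=(1_H-\rho)/\sqrt{1-\rho}$ satisfies
\[
\int Q_0=0,\qquad\int Q_0^2=\rho,\qquad|Q_0|\le1,\qquad\int|Q_0|<2\rho,
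\]
and $\|Q_0-Q_0\circ\tau^j\|_2^2\le4|j|\rho/n$. Take $n>2J/\delta$, so that the last quantity is less than $2\delta\rho$ for $|j|\le J$.

Approximate $Q_0$ in $L^2(X)$ by a real continuous function bounded by $1$, and approximate that uniformly by a real finite combination of characters. Subtract the mean and rescale. If the approximations are close enough, the resulting polynomial $Q$ satisfies
\[
\int Q=0,\qquad\int Q^2=\rho,\qquad|Q|\le2,\qquad\int|Q|\le2\rho,
\]
and, for $|j|\le J$,
\[
0\le\rho-\int Q\cdot Q\circ\tau^j=\tfrac12\|Q-Q\circ\tau^j\|_2^2\le\delta\rho .
\]

Let $\iota:\R^d\to X$ send $x$ to the character $\lambda\mapsto e_\lambda(x)$. Then $\iota(ax)=\tau\iota(x)$. Also $\MM(\Phi\circ\iota)=\int\Phi\,dm$ for every continuous $\Phi$, because this holds for characters. Thus $G=Q\circ\iota$ has the stated properties.
\end{proof}

The matrix $a$ need not preserve the lattice, so $G$ need not be periodic. The third lemma shows that suitable dilates of $G$ have periodic companions.

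\begin{lemma}\label{periodic}
Let $G$ be as in Lemma~\ref{rokhlin}. There are numbers $T_n\to\infty$ and vectors $N_n(\lambda)\in\Z^d$, $\lambda\in\Lambda$, with $N_n(\lambda)-T_n\lambda\to0$, such that the functions
\[
g_n(x)=G(T_nx),\qquad h_n=\sum_{\lambda\in\Lambda}c_\lambda e_{N_n(\lambda)}
\]
are real and bounded by $2$. Moreover, for $0\le\vf\in L^1$ and $t\ge1$,
\begin{equation}\label{small}
\lim_n\int\vf\,|g_n|^t=\lim_n\int\vf\,|h_n|^t\le2^t\rho\int\vf .
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_\ell$ be a basis of the free abelian group generated by $\Lambda$. Then $G(x)=P(\lambda_1\cdot x,\dots,\lambda_\ell\cdot x)$ for a trigonometric polynomial $P$ on $\T^\ell$. The points $(\lambda_i\cdot x)_i$ are equidistributed in $\T^\ell$. Hence $P$ is real, $|P|\le2$, and $\int|P|^t\le2^{t-1}\cdot2\rho$.

By Dirichlet's theorem there are $T_n\to\infty$ and $N_n(\lambda_i)\in\Z^d$ with $N_n(\lambda_i)-T_n\lambda_i\to0$. Extend $N_n$ additively, so that $h_n(x)=P(N_n(\lambda_1)\cdot x,\dots,N_n(\lambda_\ell)\cdot x)$. Every nontrivial integer combination of the $N_n(\lambda_i)$ tends to infinity. By the Riemann--Lebesgue lemma,
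\[
\int\vf(x)\,\Phi\big((N_n(\lambda_i)\cdot x)_i\big)\,dx\longrightarrow\int\vf\int_{\T^\ell}\Phi
\]
for every character $\Phi$, and hence for every continuous $\Phi$. The same holds with $T_n\lambda_i$ in place of $N_n(\lambda_i)$. Take $\Phi=|P|^t$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $a$ be expansive, let $1\le s<\infty$, and let $w$ be a weight with $\int w=\infty$. For every $\vf\in\BB$ and $\ve>0$ there are a real continuous function $\psi$ and a real function $f\ne0$ such that
\begin{itemize}
\item $\|\psi-\vf\|_{(s)}+\|\psi-\vf\|_w<\ve$;
\item $\hat\psi$ is $C^\infty$ and agrees with $\hat\vf$ on a neighborhood of $\Z^d$;
\item $f\in L^q$ for all $1<q<s'$, and $\int f\,\psi_{j,k}=0$ for all $j\in\Z$, $k\in\Z^d$.
\end{itemize}
For every $s<p<\infty$, the closed span of $\{\psi_{j,k}\}$ has infinite codimension in $L^p$.
\end{theorem}

To solve the spanning problem, take $s=1$ and $w(x)=(1+|x|)^{-d}$, and let $\hat\vf$ be equal to $1$ near $0$ and supported in $(-1,1)^d$. Then $\psi\in L^1\cap L^\infty$ and $\int\psi=1$, but the affine system is incomplete in every $L^p$ with $1<p<\infty$.

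The idea of the proof is as follows. At each stage the array $[f,\psi]$ is a finite sum of arrays $[u,b]$, and we cancel these one at a time. Roughly, we add $-ug_n$ to $f$ and $\rho^{-1}bh_n$ to $\psi$. The two additions resonate at every scale $|j|\le J$ and produce almost exactly $-[u,b]$ there. Both are small, provided that $\rho$ is small and $b$ is flat. The errors are again arrays of the same form, and they can be made as cheap to cancel as we like.

\subsection{Proof of Theorem~\ref{main}}

We normalize the weight so that $w\le1$, and write $\|\theta\|_*=\|\theta\|_{(s)}+\|\theta\|_w$. The letter $I$ will denote a compact interval $[q_0,q_1]\subset(1,s')$. We put $\|u\|_I=\max_{q\in I}\|u\|_q$. By H\"older's inequality the maximum is attained at an endpoint.

\begin{definition}
The \emph{cost} of a pair $(u,b)\in\BB_0\times\BB$ is
\[
\cost_I(u,b)=\|u\|_I\inf_{0<\rho\le1/2}\rho^{1/q_1}\big(\rho^{-1/s'}\|b\|_{(\infty)}+\rho^{-1}\|b\|_w\big).
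\]
\end{definition}

The cost does not decrease when $I$ is enlarged. We will use three further properties.
\begin{enumerate}
\item[(a)] For fixed $b$, the cost tends to zero with $\|u\|_I$.
\item[(b)] If $\|u\|_I$ and $\|b\|_{(\infty)}$ stay bounded, the cost tends to zero with $\|b\|_w$.
\item[(c)] $|[u,b](j,k)|\le|\det a|^{|j|/2}\cost_I(u,b)$.
\end{enumerate}
Property (a) is clear, and (b) holds because $1/q_1>1/s'$. Property (c) follows from H\"older's inequality, since for every $\rho\in(0,1/2]$
\[
\|b\|_{q_1'}\le\|b\|_1^{1-1/q_1}\|b\|_\infty^{1/q_1}\le\rho^{1/q_1}\big(\|b\|_1+\rho^{-1}\|b\|_\infty\big).
\]

The next lemma performs one cancellation. Let $C_2=3(1+C_0)$.

\begin{lemma}\label{step}
Let $f,u\in\BB_0$, $\psi,b\in\BB$ and $\alpha>0$, and suppose that $\cost_I(u,b)<\alpha^2$. Let $I'\subset(1,s')$ be a compact interval and let $\eta,L>0$. Then there are $v,\theta\in\BB_0$ and pairs $(u_i,b_i)\in\BB_0\times\BB$, $i=1,2,3$, such that
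\begin{enumerate}
\item[(i)] $\|v\|_I\le C_2\alpha$ and $\|\theta\|_*\le C_2\alpha$;
\item[(ii)] $\hat\theta$ vanishes on a neighborhood of $\Z^d$ and on the ball $|\xi|\le L$;
\item[(iii)] $\cost_{I'}(u_i,b_i)<\eta$ for $i=1,2,3$;
\item[(iv)] $[f+v,\psi+\theta]=[f,\psi]-[u,b]+\sum_{i=1}^3[u_i,b_i]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $b\ne0$. Replacing $(u,b)$ by $(tu,b/t)$ with $t>0$ changes neither the array nor the cost. So we may also assume that, for some $\rho\in(0,1/2]$,
\begin{equation}\label{balance}
\rho^{1/q_1}\|u\|_I<\alpha,\qquad\rho^{-1/s'}\|b\|_{(\infty)}+\rho^{-1}\|b\|_w=\alpha .
\end{equation}
We make the following choices, in this order.
\begin{itemize}
\item Apply Lemma~\ref{spread} to $b$ with $F=\Z^d$, call the result $b_1$, and set $u_1=u$. By (b) we can arrange that $\|b_1\|_w\le\|b\|_w$ and $\cost_{I'}(u_1,b_1)<\eta$.
\item Put $\beta=b-b_1$. Its Fourier transform vanishes near $\Z^d$, so $\beta\in\BB_0$ and the array $E=[u,\beta]$ is tame. Choose $J$ such that $E(j,\cdot)=0$ for $|j|>J$.
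\item Choose $\delta>0$ so small that $\cost_{I'}(u_{E'},\mu)<\eta$ for every tame array $E'$ that satisfies $|E'|_q\le\delta(1+|E|_q)$ at both endpoints $q$ of $I'$. This is possible by \eqref{synthesis} and (a).
\item Take $G$ from Lemma~\ref{rokhlin} for these $\rho,J,\delta$, and take $T_n,g_n,h_n$ from Lemma~\ref{periodic}. Define
\[
v_n=-u\,g_n,\qquad\theta_n=\rho^{-1}\beta\,h_n .
\]
\end{itemize}
We will show that $v=v_n$ and $\theta=\theta_n$ work for a suitable large $n$.

\smallskip
\emph{Spectra and norms.} We have
\begin{equation}\label{spectra}
\spec v_n\subset T_n\Lambda+\spec u,\qquad\spec\theta_n\subset N_n(\Lambda)+\spec\beta .
\end{equation}
These sets escape to infinity, and $\hat\theta_n$ is a finite combination of integer translates of $\hat\beta$. So $v_n,\theta_n\in\BB_0$ and (ii) holds for large $n$.

By \eqref{small} and \eqref{balance}, for $q=q_0,q_1$,
\[
\lim_n\|v_n\|_q\le2\rho^{1/q}\|u\|_q<2\alpha .
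\]
Since $h_n$ is periodic, $\sum_k|\theta_n(x-k)|\le\rho^{-1}\|\beta\|_{(\infty)}|h_n(x)|$. Applying \eqref{small} with $\vf=1_{[0,1]^d}$ and $t=s$, and using $|h_n|\le2$, we get
\[
\limsup_n\|\theta_n\|_*\le2\rho^{-1/s'}\|\beta\|_{(\infty)}+2\rho^{-1}\|\beta\|_w\le2(1+C_0)\alpha .
\]
Thus (i) holds for large $n$.

\smallskip
\emph{The array $[v_n,\theta_n]$.} Because $h_n$ is real and periodic,
\begin{align*}
[v_n,\theta_n](j,k)&=-\rho^{-1}\int u(x)\beta_{j,k}(x)\,g_n(x)\,h_n(a^jx)\,dx\\
&=-\rho^{-1}\sum_{\lambda,\lambda'\in\Lambda}c_\lambda\overline{c_{\lambda'}}\int u\,\beta_{j,k}\,e_{T_n\lambda-A^jN_n(\lambda')} .
\end{align*}
For fixed $j$, the frequency $T_n\lambda-A^jN_n(\lambda')$ tends to zero if $\lambda=A^j\lambda'$, and to infinity otherwise. Also $\sum_{\lambda=A^j\lambda'}c_\lambda\overline{c_{\lambda'}}=\rho\,r(j)$. Hence
\begin{equation}\label{resonance}
[v_n,\theta_n](j,k)\longrightarrow-r(j)E(j,k)\qquad\text{for every } j,k .
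\end{equation}
For large $n$, the sets in \eqref{spectra} divided by $T_n$ lie in one compact subset of $\R^d\setminus\{0\}$. By \eqref{disjoint} and \eqref{finite}, the arrays $[v_n,\theta_n]$ then vanish outside a fixed finite set of scales. Their entries are bounded by $4\rho^{-1}\int|u\,\beta_{j,k}|$, which is summable in $k$. By dominated convergence, \eqref{resonance} holds in each norm $|\cdot|_q$. Therefore
\begin{equation}\label{first}
\lim_n\big|E+[v_n,\theta_n]\big|_q\le\delta\,|E|_q .
\end{equation}

\smallskip
\emph{The array $[f,\theta_n]$.} The spectrum of $\theta_n$ escapes to infinity, while $\bigcup_{j\ge j_0}A^{-j}\spec f$ is bounded for each $j_0$. By \eqref{disjoint} there are $j_n\to-\infty$ such that $[f,\theta_n](j,\cdot)=0$ for $j>j_n$. At every scale,
\[
\sum_k\big|[f,\theta_n](j,k)\big|\le|\det a|^{j/2}\|f\|_1\|\theta_n\|_{(\infty)} .
\]
Consequently, for $q>1$,
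\begin{equation}\label{second}
\big|[f,\theta_n]\big|_q\le2\rho^{-1}\|f\|_1\|\beta\|_{(\infty)}\sum_{j\le j_n}|\det a|^{j(1-1/q)}\longrightarrow0 .
\end{equation}
For large $n$ the array $E_n=E+[v_n,\theta_n]+[f,\theta_n]$ is tame. By \eqref{first}, \eqref{second} and the choice of $\delta$, we have $\cost_{I'}(u_{E_n},\mu)<\eta$ for large $n$.

\smallskip
\emph{The array $[v_n,\psi]$.} Note that $\|v_n\|_{I'}\le2\|u\|_{I'}$ for all $n$. By Lemma~\ref{high} with $S=\spec u$, and by (b), there is $b_3\in\BB$ such that $\cost_{I'}(v_n,b_3)<\eta$ and $[v_n,\psi]=[v_n,b_3]$ for infinitely many $n$.

\smallskip
Fix one such $n$, large enough for all the preceding requirements. Set $v=v_n$, $\theta=\theta_n$, $(u_2,b_2)=(u_{E_n},\mu)$ and $u_3=v_n$. Then (i)--(iii) hold. By \eqref{synthesis},
\[
[f+v,\psi+\theta]=[f,\psi]+(E_n-E)+[v,\psi]=[f,\psi]-E+[u_2,b_2]+[u_3,b_3].
\]
Since $E=[u,b]-[u_1,b_1]$, this is (iv).
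\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $I_1\subset I_2\subset\cdots$ be compact intervals whose union is $(1,s')$. Take a nonzero $u\in\BB$ and consider the functions $u(x)\cos(2\pi nx_1)$. For large $n$ they belong to $\BB_0$, and by \eqref{mean} their norms $\|\cdot\|_{I_1}$ lie between some $\kappa>0$ and $\|u\|_{I_1}$. Put
\[
\alpha_m=2^{-m-1}\min(\ve,\kappa)/C_2,\qquad m\ge1 .
\]
By Lemma~\ref{high} and (b), we can choose one of these functions, call it $f_0$, and $b_1\in\BB$ so that
\[
\|f_0\|_{I_1}\ge\kappa,\qquad[f_0,\vf]=[f_0,b_1],\qquad\cost_{I_1}(f_0,b_1)<\alpha_1^2 .
\]
Set $\psi_0=\vf$ and $u_1=f_0$.

We construct $f_m\in\BB_0$, $\psi_m\in\BB$ and pairs $(u_i,b_i)$ such that
\begin{equation}\label{induction}
[f_m,\psi_m]=\sum_{i=m+1}^{3m+1}[u_i,b_i],\qquad\cost_{I_i}(u_i,b_i)<\alpha_i^2 .
\end{equation}
This has been done for $m=0$. Suppose it has been done for $m-1$. Apply Lemma~\ref{step} to $f_{m-1}$, $\psi_{m-1}$ and the pair $(u_m,b_m)$, with
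\[
I=I_m,\qquad\alpha=\alpha_m,\qquad I'=I_{3m+1},\qquad\eta=\alpha_{3m+1}^2,\qquad L=m .
\]
Call the corrections $v_m$ and $\theta_m$, and give the three new pairs the indices $3m-1$, $3m$ and $3m+1$. Then \eqref{induction} holds with $f_m=f_{m-1}+v_m$ and $\psi_m=\psi_{m-1}+\theta_m$.

Since $\|v_m\|_{I_m}\le C_2\alpha_m$, the sequence $f_m$ converges to a function $f$ in every $L^q$ with $1<q<s'$. We have $\|f-f_0\|_{I_1}\le\kappa/2$, so $f\ne0$.

Since $\|\theta_m\|_*\le C_2\alpha_m$, the sequence $\psi_m$ converges in the norm $\|\cdot\|_*$ to a function $\psi$ with $\|\psi-\vf\|_*\le\ve/2$. In particular it converges uniformly and in $L^1$, hence in every $L^p$, and $\psi$ is continuous. By (ii), the series $\hat\psi=\hat\vf+\sum_m\hat\theta_m$ is locally finite, and each $\hat\theta_m$ vanishes near $\Z^d$. This gives the first two assertions.

For fixed $(j,k)$, property (c) and \eqref{induction} yield
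\[
\big|[f,\psi](j,k)\big|=\lim_m\big|[f_m,\psi_m](j,k)\big|\le|\det a|^{|j|/2}\lim_m\sum_{i>m}\alpha_i^2=0,
\]
which is the third assertion.

Finally, let $s<p<\infty$, so that $f\in L^{p'}$. Each of the functions $|\det a|^{i/p'}f(a^i\cdot)$, $i\in\N$, annihilates the whole affine system. They all have the same nonzero norm in $L^{p'}$, and they tend weakly to zero because $1<p'<\infty$. So they cannot lie in a finite-dimensional space, and the closed span has infinite codimension.
\end{proof}

\section{Sharpness and density}

We now compare Theorems~\ref{positive} and~\ref{main}. The first consequence determines exactly how much decay is needed for completeness.

\begin{theorem}\label{decay}
Let $1<p<\infty$, let $a$ be expansive, and let $w$ be any weight. The following are equivalent.
\begin{enumerate}
\item $\int w<\infty$.
\item The affine system of every $\psi\in L^1$ with $|\psi|\le w$ and $\int\psi\ne0$ is complete in $L^p$.
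\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{doubling}, $\sum_kw(x-k)\le C\int w$. So if (1) holds, then $\|\psi\|_{(\infty)}<\infty$ and Theorem~\ref{positive} applies. If (1) fails, apply Theorem~\ref{main} with $s=1$ and $\int\vf=1$, and divide $\psi$ by $\|\psi\|_w$.
\end{proof}

For example, the decay $|\psi(x)|=O\big(|x|^{-d}(\log|x|)^{-t}\big)$ forces completeness for bounded integrable generators with nonzero integral if and only if $t>1$.

The second consequence is that the exponent in the periodization condition cannot be lowered.

\begin{theorem}\label{exponent}
For every $s\in[1,\infty)$ and every expansive $a$, there is a bounded continuous $\psi$ with $\|\psi\|_{(s)}<\infty$ and $\int\psi=1$ such that, for $1\le p<\infty$, the affine system of $\psi$ is complete in $L^p$ if and only if $p\le s$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{main} with $\int\vf=1$ and $w(x)=(1+|x|)^{-d}$. The system is incomplete for $p>s$. For $p\le s$ we have $\|\psi\|_{(p)}\le\|\psi\|_{(s)}<\infty$, and Theorem~\ref{positive} applies.
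\end{proof}

Lastly, completeness is the typical behavior, but an arbitrarily small perturbation can destroy it.

\begin{theorem}\label{dense}
Let $1<p<\infty$ and let $a$ be expansive. In the real Banach space $L^1\cap L^p$, the functions whose affine system is incomplete in $L^p$ form a dense set of the first category.
\end{theorem}

\begin{proof}
The space $\BB$ is dense in $L^1\cap L^p$. Theorem~\ref{main} with $s=1$ approximates each $\vf\in\BB$ in $L^1$ and in $L^\infty$, hence also in $L^p$, by generators of incomplete systems. This proves density.

Let $(y_m)$ be a dense sequence in $L^p$. Let $O_{m,n}$ be the set of $\psi$ such that some finite combination of the $\psi_{j,k}$ is at distance less than $1/n$ from $y_m$. Each $O_{m,n}$ is open. By Theorem~\ref{positive} it contains every $\vf\in\BB$ with $\int\vf\ne0$, so it is dense. The generators of complete systems are exactly the elements of $\bigcap_{m,n}O_{m,n}$.
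\end{proof}

\begin{remark}
In Theorems~\ref{decay} and~\ref{exponent} the examples can be chosen with $\hat\psi$ constant near $0$ and zero near the other lattice points. Then $\sum_k\psi(x-k)$ is a nonzero constant almost everywhere. So in Theorem~\ref{positive} the periodization of $|\psi|$ cannot be replaced by that of $\psi$. Our construction does not preserve sign, and we make no claim about nonnegative generators.
\end{remark}

\begin{thebibliography}{BDR94}

\bibitem[BDR94]{BDR94}
C.~de Boor, R.~A. DeVore, and A.~Ron, \emph{Approximation from shift-invariant subspaces of $L_2(\R^d)$}, Trans. Amer. Math. Soc. \textbf{341} (1994), 787--806.

\bibitem[Bru06]{Bru06}
J.~Bruna, \emph{On translation and affine systems spanning $L^1(\R)$}, J. Fourier Anal. Appl. \textbf{12} (2006), 71--82.

\bibitem[BL05]{BL05}
H.-Q. Bui and R.~S. Laugesen, \emph{Affine systems that span Lebesgue spaces}, J. Fourier Anal. Appl. \textbf{11} (2005), 533--556.

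\bibitem[BL06]{BL06}
H.-Q. Bui and R.~S. Laugesen, \emph{Affine synthesis and coefficient norms for Lebesgue, Hardy and Sobolev spaces}, arXiv:math/0608738 (2006).

\bibitem[BL11]{BL11}
H.-Q. Bui and R.~S. Laugesen, \emph{Frequency-scale frames and the solution of the Mexican hat problem}, Constr. Approx. \textbf{33} (2011), 163--189.

\bibitem[CM07]{CM07}
C.~Cabrelli and U.~M. Molter, \emph{Density of the set of generators of wavelet systems}, Constr. Approx. \textbf{26} (2007), 65--81.

\bibitem[Dau92]{Dau92}
I.~Daubechies, \emph{Ten lectures on wavelets}, SIAM, Philadelphia, 1992.

\bibitem[FO95]{FO95}
V.~I. Filippov and P.~Oswald, \emph{Representation in $L_p$ by series of translates and dilates of one function}, J. Approx. Theory \textbf{82} (1995), 15--29.

\bibitem[Hal56]{Hal56}
P.~R. Halmos, \emph{Lectures on ergodic theory}, Mathematical Society of Japan, Tokyo, 1956.

\bibitem[Kat04]{Kat04}
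Y.~Katznelson, \emph{An introduction to harmonic analysis}, third ed., Cambridge University Press, 2004.

\bibitem[LT26]{LT26}
N.~Lev and A.~Tselishchev, \emph{Schauder frames of discrete translates in $L^p(\R)$}, Rev. Mat. Iberoam. \textbf{42} (2026), 573--590.

\bibitem[SF73]{SF73}
G.~Strang and G.~Fix, \emph{A Fourier analysis of the finite element variational method}, Constructive Aspects of Functional Analysis, Edizioni Cremonese, Rome, 1973, pp.~793--840.

\bibitem[Ter09a]{Ter09a}
P.~A. Terekhin, \emph{Affine synthesis in the space $L^2(\R^d)$}, Izv. Math. \textbf{73} (2009), 171--180.

\bibitem[Ter09b]{Ter09b}
P.~A. Terekhin, \emph{Banach frames in the affine synthesis problem}, Sb. Math. \textbf{200} (2009), 1383--1402.

\end{thebibliography}

\end{document}
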